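\documentclass[12pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm,mathpazo}
\usepackage[round]{natbib}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\N}{\mathrm{N}}

\begin{document}

\title{Matching to two sides with one monotone operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang (2025) proved that an alternate Deferred Acceptance algorithm reaches a stable outcome when contracts are same-side complementary and cross-side substitutable. This paper gives a short proof. The stable outcomes are the fixed points of one monotone operator, and the algorithm returns the greatest of them. We also give an elementary proof of the companion existence theorem for transferable utilities, by pricing one contract at a time.
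\end{abstract}

\section{Introduction}

Many agents stand between two rivals, each of which gains from numbers. For example,

$\bullet$ a manufacturer backs one of two technical standards, and

$\bullet$ a sports club enters one of two leagues.

\citet{H25} modeled such situations as a market in which central agents sign contracts to their left and to their right. The main result of that paper concerns nontransferable utilities (NTU): if contracts are \textbf{same-side complementary} and \textbf{cross-side substitutable}, an alternate Deferred Acceptance (DA) algorithm ends at a stable outcome. The proof characterizes the result of each run, compares successive stages, and introduces a second algorithm to handle one of the stopping rules, before ruling out blocks on each side.

This paper proves the theorem by a different route. Send each outcome to the union of all sets of contracts that would be accepted if they were offered alongside it. The fixed points of this operator are the stable outcomes. The operator is monotone once sets are ordered by inclusion on the left and by reverse inclusion on the right. This settles existence in a few lines, and two inequalities then identify the output of the algorithm with the greatest fixed point. We need neither a comparison of stages nor a second algorithm, and we also learn which stable outcome is selected.

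For transferable utilities (TU), \citet{H25} proved existence by transforming the market, translating demand conditions through a perturbation of prices, and invoking an equilibrium existence theorem of \citet{RY20}. We work in the original market and set the prices one after another, each by averaging two numbers. Neither of our proofs relies on an outside theorem.

The ingredients have precedents. Applications of the theorem of \citet{T55} to matching include \citet{A00}, \citet{F03}, and \citet{HM05}. Treating two groups of contracts or goods in opposite ways is familiar from \citet{SY06} and \citet{O08}. For pure complements, \citet{RY20} characterized stability by the largest fixed point of a monotone operator, and our function $C$ is their aggregate acceptance function. Closest to our operator is the desirability operator of \citet{DS25}, whose version for graded contracts is given by the same formula. They apply it to each of two parties with substitutable choices, where it is antitone. We apply it to the whole market, where it turns out to be monotone.\footnote{Our comparisons are with the September 2025 version of \citet{H25}. \citet{H26} mentions a 2026 study of same-group complementarity and cross-group substitutability, which we have not seen.}

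Equilibria with complementary contracts were studied by \citet{DKL03} and \citet{RY20}. Up to the reversal of one side, our Lemma~\ref{lem:price} is the existence result of the latter, and it is closely related to the discrete separation theorem of \citet{F82}. Its proof imitates the usual one-dimension-at-a-time proof of the Hahn--Banach theorem. The passage from equilibrium to stability is the standard one (\citealp{HKNOW13}; \citealp{H25}).

Section~\ref{sec:pre} fixes notation. Sections~\ref{sec:ntu} and~\ref{sec:tu} treat the NTU and TU markets, and the Appendix contains the proofs.

\section{Preliminaries}\label{sec:pre}

We use the model of \citet{H25}. The finite set of agents $I$ consists of the \textbf{left-side agents} $I^L$, the \textbf{central agents} $I^M$, and the \textbf{right-side agents} $I^R$. The set of contracts is $X=X^L\cup X^R$. Each contract $x$ has a set $\N(x)$ of two participants: one is central, and the other is in $I^L$ if $x\in X^L$ and in $I^R$ if $x\in X^R$. For $Y\subseteq X$, put $Y^L\equiv Y\cap X^L$, $Y^R\equiv Y\cap X^R$, $Y_i\equiv\{x\in Y\mid i\in\N(x)\}$, and $\N(Y)\equiv\bigcup_{x\in Y}\N(x)$.

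We order sets of contracts by
\[
Y\sqsubseteq Z\quad\Longleftrightarrow\quad Y^L\subseteq Z^L\ \text{ and }\ Y^R\supseteq Z^R .
\]
The greatest set in this order is $X^L$. The join $Y\vee Z$ takes the union on the left and the intersection on the right, and the meet $Y\wedge Z$ does the opposite.

\section{Model with nontransferable utilities}\label{sec:ntu}

\subsection{Setting}

Here $X$ is finite, and any subset of $X$ is an \textbf{outcome}. Agent $i$ ranks the subsets of $X_i$ strictly, and $\Ch_i(Y)$ denotes her favorite subset of $Y_i$. She \textbf{rejects} the other contracts of $Y_i$. Withdrawing contracts that she rejects does not alter her choice. Let
\[
C(Y)\equiv\{x\in Y\mid x\in\Ch_i(Y)\text{ for both }i\in\N(x)\}
\]
collect the contracts of $Y$ that nobody rejects.

\begin{definition}
An outcome $Y$ is \textbf{individually rational} if $C(Y)=Y$. A nonempty $Z\subseteq X\setminus Y$ \textbf{blocks} $Y$ if $Z\subseteq C(Y\cup Z)$. An individually rational outcome with no block is \textbf{stable}.
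\end{definition}

\begin{definition}\label{def:fc}
Contracts are \textbf{same-side complementary} and \textbf{cross-side substitutable} for agent $i$ if, whenever contracts from one side are added to those available, her chosen set weakly expands on that side and weakly shrinks on the other.
\end{definition}

For a left-side or right-side agent, this is ordinary complementarity. We assume throughout this section that Definition~\ref{def:fc} holds for every agent. If $Y\sqsubseteq Z$, changing one side at a time gives $\Ch_i(Y)\sqsubseteq\Ch_i(Z^L\cup Y^R)\sqsubseteq\Ch_i(Z)$ for all $i$. Hence
\begin{equation}\label{eq:C}
Y\sqsubseteq Z\quad\Longrightarrow\quad C(Y)\sqsubseteq C(Z).
\end{equation}

\subsection{Desirable sets}

Call $Z\subseteq X$ \textbf{desirable} at $Y$ if $Z\subseteq C(Y\cup Z)$, whether or not $Z$ meets $Y$. Define
\[
T(Y)\equiv\bigcup\{Z\mid Z\text{ is desirable at }Y\}.
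\]
Every subset of $C(Y)$ is desirable at $Y$, so $C(Y)\subseteq T(Y)$.

\begin{lemma}\label{lem:T}
(i) An outcome $Y$ is stable if and only if $T(Y)=Y$.

(ii) If $Y\sqsubseteq Y'$, then $T(Y)\sqsubseteq T(Y')$.

(iii) There is a stable outcome $S$ such that $Y\sqsubseteq T(Y)$ implies $Y\sqsubseteq S$. In particular, $S$ is the greatest stable outcome.
\end{lemma}

It matters that $T$ tests sets rather than single contracts, as the following example shows.

\begin{example}
Each of two clubs $j=1,2$ can enter the left league by contract $l_j$ or the right league by contract $r_j$, but not both. Either league is better than none; club 1 prefers $l_1$, and club 2 prefers $r_2$. Each league wants both clubs or neither. No single contract is desirable at $\emptyset$, yet $\emptyset$ is unstable, and indeed $T(\emptyset)=X$. The fixed points of $T$ are $\{r_1,r_2\}$ and $S=\{l_1,l_2\}$.
\end{example}

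\subsection{Algorithm}

The \textbf{alternate DA algorithm} maintains sets $A\subseteq X^L$ and $D\subseteq X^R$. It starts from $A=X^L$ and performs the following two runs in turn.

\medskip
\textbf{Left-side DA.} Replace $A$ by $C(A)$ until $A$ stops changing.

\textbf{Right-side DA.} Reset $D$ to $X^R$. Replace $D$ by $C(A\cup D)^R$ until $D$ stops changing. Then delete from $A$ the contracts that central agents reject from $A\cup D$.
\medskip

As soon as a run other than the first leaves $A$ unchanged, the algorithm stops and outputs $A\cup D$. It does stop, because $A$ only shrinks, as does $D$ within a run.\footnote{This is the algorithm as described in words in Section 3.2 of \citet{H25} and as used in the proof there. The accompanying formulas differ in two places. First, the left-side rejections are indexed by $I^L\cup I^R$, a misprint for $I^L\cup I^M$. Second, the right-side DA is cut off when $D$ becomes empty, before the central agents choose again. This shortcut has to be omitted. To see why, let $X^L=\{x\}$ and $X^R=\{u\}$, where the central agent ranks $\{u\}\succ\{x\}\succ\emptyset\succ\{x,u\}$, her left partner wants $x$, and her right partner refuses $u$. The shortcut deletes both contracts and returns $\emptyset$, which $\{x\}$ blocks.}

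\begin{theorem}[\citealp{H25}]\label{thm:ntu}
If contracts are same-side complementary and cross-side substitutable for every agent, the output of the alternate DA algorithm is stable.
\end{theorem}

We prove that the output is the outcome $S$ of Lemma~\ref{lem:T}. By symmetry, exchanging the two sides in the algorithm produces the least stable outcome. Every stable outcome therefore lies between the two outputs.

\section{Model with transferable utilities}\label{sec:tu}

\subsection{Setting}

Now there is a finite set $\Omega=\Omega^L\cup\Omega^R$ of \textbf{primitive contracts}, to which the notation of Section~\ref{sec:pre} also applies. A contract $(w,p^w)$ consists of a primitive contract $w$ and real payments $p^w_i$ and $p^w_j$ by its two participants, with $p^w_i+p^w_j=0$. A \textbf{price vector} $p$ lists such payments for all $w\in\Omega$.

Agent $i$ has a valuation $v_i:2^{\Omega_i}\to\mathbb R$. Her utility $u_i(Y)$ from $Y\subseteq X_i$ is the value of its primitive contracts less her payments, or $-\infty$ if some primitive contract occurs twice. Let $\Ch_i(Y)$ be the family of subsets of $Y_i$ that maximize $u_i$. An \textbf{outcome} is a set of contracts in which no primitive contract occurs twice.

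\begin{definition}
An outcome $Y$ is \textbf{individually rational} if $Y_i\in\Ch_i(Y)$ for all $i$. A nonempty $Z\subseteq X\setminus Y$ \textbf{blocks} $Y$ if each $i\in\N(Z)$ has some $A^i\in\Ch_i(Y\cup Z)$ with $Z_i\subseteq A^i$ and $u_i(A^i)>u_i(Y_i)$. An individually rational outcome with no block is \textbf{stable}.
\end{definition}

At prices $p_i\in\mathbb R^{\Omega_i}$, agent $i$ \textbf{demands} the sets $\Psi\subseteq\Omega_i$ that maximize $v_i(\Psi)-\sum_{w\in\Psi}p^w_i$. A pair $(\Phi,p)$ is a \textbf{competitive equilibrium} if every agent $i$ demands $\Phi_i$ at $p_i$.

\begin{definition}\label{def:gc}
Primitive contracts are \textbf{same-side gross complements} and \textbf{cross-side gross substitutes} for agent $i$ if the following holds whenever some of her prices on one side fall, the rest are fixed, and her demanded set is unique both before and after: she drops no primitive contract on that side whose price is unchanged, and she adds none on the other side.
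\end{definition}

\subsection{Pricing one contract at a time}

Two lemmas lead from this condition to an equilibrium.

\begin{lemma}\label{lem:super}
If Definition~\ref{def:gc} holds for agent $i$, then
\begin{equation}\label{eq:super}
v_i(\Phi)+v_i(\Psi)\le v_i(\Phi\vee\Psi)+v_i(\Phi\wedge\Psi)\qquad\text{for all }\Phi,\Psi\subseteq\Omega_i .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:price}
If every valuation satisfies \eqref{eq:super}, there is a competitive equilibrium.
\end{lemma}

The idea behind Lemma~\ref{lem:price} is to let the two participants of a primitive contract disagree about whether it is signed. There are two ways to disagree, and by \eqref{eq:super} they are on average no better than agreeing. At the price that makes them equally good, neither is better than agreeing.

\begin{theorem}[\citealp{H25}]\label{thm:tu}
If primitive contracts are same-side gross complements and cross-side gross substitutes for every agent, the TU market has a stable outcome.
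\end{theorem}

\section{Appendix}

\subsection{Proofs for Section~\ref{sec:ntu}}

\begin{proof}[Proof of Lemma~\ref{lem:T}]
(i) Blocks are desirable, and a desirable $Z\not\subseteq Y$ yields the block $Z\setminus Y$. So $Y$ has no block if and only if $T(Y)\subseteq Y$. In that case the desirable sets are just the subsets of $C(Y)$, so $T(Y)=Y$ is equivalent to $C(Y)=Y$.

(ii) Let $Z$ be desirable at $Y$. Since $Y\cup Z\sqsubseteq Y'\cup Z^L$, \eqref{eq:C} gives $Z^L\subseteq C(Y'\cup Z^L)$, so $Z^L$ is desirable at $Y'$. Thus $T(Y)^L\subseteq T(Y')^L$. Exchanging the sides gives $T(Y')^R\subseteq T(Y)^R$.

(iii) By (ii), the sequence $X^L\sqsupseteq T(X^L)\sqsupseteq T^2(X^L)\sqsupseteq\cdots$ decreases, so it reaches a fixed point $S$, which is stable by (i). If $Y\sqsubseteq T(Y)$, then $Y\sqsubseteq T^n(Y)\sqsubseteq T^n(X^L)$ for all $n$, whence $Y\sqsubseteq S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ntu}]
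Let $Y$ be the output. We show that $S\sqsubseteq Y$ and $Y\sqsubseteq T(Y)$. Lemma~\ref{lem:T}(iii) then gives $Y=S$.

\medskip
\emph{Step 1: $S\sqsubseteq Y$.} The relation $S\sqsubseteq A$ holds initially. A left-side DA preserves it, because $S=C(S)\sqsubseteq C(A)$. In a right-side DA, the final $D$ is desirable at $A$, so
\[
D\subseteq T(A)^R\subseteq T(S)^R=S^R .
\]
Hence $S\sqsubseteq A\cup D$, and therefore $S=C(S)\sqsubseteq C(A\cup D)$, so no contract of $S^L$ is deleted. At termination we thus have $S^L\subseteq A$ and $D\subseteq S^R$.

\medskip
\emph{Step 2: $Y\sqsubseteq T(Y)$.} By the stopping rule, the last left-side DA and the last right-side DA both end with $A=Y^L$. Let $\bar A$ be the value of $A$ when the last right-side DA begins. Then
\begin{equation}\label{eq:same}
\Ch_i(\bar A\cup B)=\Ch_i(Y^L\cup B)\qquad\text{for } i\in I^M\cup I^R\text{ and } Y^R\subseteq B\subseteq X^R .
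\end{equation}
Indeed, each contract of $\bar A\setminus Y$ is rejected by its central agent from $\bar A\cup Y^R$, hence also from $\bar A\cup B$ by cross-side substitutability, so it can be withdrawn.

No contract of $Y^L$ is rejected from $Y$. For left-side agents this holds because a left-side DA ends at $Y^L$, and for central agents it follows from \eqref{eq:same} with $B=Y^R$. Thus $Y^L\subseteq C(Y)\subseteq T(Y)$.

It remains to show that $Z^R\subseteq Y^R$ for every $Z$ desirable at $Y$. The last right-side DA starts from $X^R\supseteq Z^R$. If its current set $D$ contains $Z^R$, then $Y^L\cup D\sqsubseteq Y\cup Z$, so \eqref{eq:C} and \eqref{eq:same} give
\[
Z^R\subseteq C(Y\cup Z)^R\subseteq C(Y^L\cup D)^R=C(\bar A\cup D)^R .
\]
The set on the right is the next value of $D$. By induction, $Z^R\subseteq Y^R$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:tu}}

\begin{proof}[Proof of Lemma~\ref{lem:super}]
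Take distinct $w,w'\in\Omega_i$ and $\Gamma\subseteq\Omega_i\setminus\{w,w'\}$. Let $\alpha$ and $\beta$ be the marginal values of adding $w$ to $\Gamma$ and to $\Gamma\cup\{w'\}$, respectively, and suppose $\alpha\ne\beta$. Fix $H>\max v_i-\min v_i$. Price $w$ at $(\alpha+\beta)/2$, the members of $\Gamma$ at $-H$, and everything else at $H$; then lower the price of $w'$ to $-H$.\footnote{Extreme prices are used in the same way in the proof of Lemma 2 of \citet{H25}.} Demand is unique before and after. The agent drops $w$ if $\alpha>\beta$ and adds $w$ if $\alpha<\beta$. So $\alpha\le\beta$ when $w$ and $w'$ are on the same side, and $\alpha\ge\beta$ otherwise. This is \eqref{eq:super} for incomparable sets that differ in exactly two elements.

For general $\Phi$ and $\Psi$, climb from $\Phi\wedge\Psi$ to each of them by changing one element at a time, along chains $\Phi^0\sqsubseteq\cdots\sqsubseteq\Phi^r=\Phi$ and $\Psi^0\sqsubseteq\cdots\sqsubseteq\Psi^s=\Psi$. The two chains change different elements. Writing $f(k,l)\equiv v_i(\Phi^k\vee\Psi^l)$, we thus have $f(k,l-1)+f(k-1,l)\le f(k,l)+f(k-1,l-1)$. Summing over $1\le k\le r$ and $1\le l\le s$ gives \eqref{eq:super}.
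\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:price}]
Let $\Phi\subseteq\Omega$ maximize $\sum_i v_i(\Phi_i)$, and call the maximum $m$. A \emph{plan} assigns a set $\Psi^i\subseteq\Omega_i$ to each agent. It \emph{agrees} on $w$ if both participants take $w$ or neither does. Its worth at a price vector $p$ is
\[
W_p\equiv\sum_{i\in I}\Big(v_i(\Psi^i)-\sum_{w\in\Psi^i}p^w_i\Big).
\]
Payments are additive, so $W_p$ satisfies \eqref{eq:super}, with joins and meets of plans taken agent by agent.

We show by induction on $K\subseteq\Omega$ that there is a $p$ with $W_p\le m$ on all plans that agree outside $K$. For $K=\emptyset$ any $p$ will do, since payments cancel. Suppose $p$ works for $K$, and let $w\notin K$ have participants $i$ and $j$. Among the plans that agree outside $K\cup\{w\}$, let $a$ be the highest worth when only $i$ takes $w$, and let $b$ be the highest worth when only $j$ does. The join and the meet of two plans attaining $a$ and $b$ agree outside $K$, so $a+b\le 2m$. Add $(a-b)/2$ to $p^w_i$ and subtract it from $p^w_j$. Both maxima become $(a+b)/2\le m$, while plans that agree on $w$ keep their worth. The new prices therefore work for $K\cup\{w\}$.

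For $K=\Omega$, we obtain prices at which the plan $(\Phi_i)_{i\in I}$, of worth $m$, maximizes $W_p$ over all plans. It then maximizes each agent's term separately, so $(\Phi,p)$ is a competitive equilibrium.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tu}]
Take an equilibrium $(\Phi,p)$ from Lemmas~\ref{lem:super} and~\ref{lem:price}, and let $Y\equiv\{(w,p^w)\mid w\in\Phi\}$. This outcome is individually rational because each $\Phi_i$ is demanded. Suppose $Z$ blocks it. For $i\in\N(Z)$, the set $A^i$ repeats no primitive contract, and repriced at $p$ it would be worth at most $u_i(Y_i)$. Hence
\[
0<u_i(A^i)-u_i(Y_i)\le\sum_{(w,q^w)\in Z_i}(p^w_i-q^w_i).
\]
The right-hand sides sum to zero over $i\in\N(Z)$, a contradiction.
\end{proof}

\end{document}
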